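\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\LGr}{\operatorname{LGr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\hy}{\hat y}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{teo*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
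\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A Caldero--Chapoton map for symmetric quivers]{A Caldero--Chapoton map for symmetric quivers and cluster algebras from non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We define a Caldero--Chapoton map on the orthogonal and symplectic modules over any symmetric Jacobian algebra. Its coefficients are the Euler characteristics of the varieties of Lagrangian submodules, and it is invariant under symmetric mutations. For a class of symmetric quivers containing all the acyclic ones, we prove that its values span the coordinate ring of the fixed locus of an involution of the cluster variety, and that its generic values form a basis of this ring. We then obtain a Caldero--Chapoton formula for every quasi-cluster variable of an unpunctured non-orientable surface, one-sided curves included, and a generic basis of the quasi-cluster algebra which contains all of them.
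\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Much of the structure of a skew-symmetric cluster algebra \cite{FZ} can be read off from one map. The \emph{Caldero--Chapoton map} \cite{CC,CK,DWZ2} sends a module $M$ over a Jacobian algebra to a Laurent polynomial $X_M$, the generating function of the Euler characteristics of its quiver Grassmannians. It is compatible with mutations, and it produces all the cluster variables. If the quiver has a reddening sequence, its generic values form a basis of the upper cluster algebra with principal coefficients \cite{Pl,Qin}.

A \emph{symmetric quiver}, in the sense of Derksen and Weyman \cite{DW} and of Boos and Cerulli Irelli \cite{BCI}, carries an involution $\varrho$ which reverses the arrows. Its natural representations, called \emph{orthogonal} and \emph{symplectic}, come with a bilinear form. They have recently entered cluster theory in two ways. Ciliberti \cite{Cil} matches orthogonal modules with cluster variables of skew-symmetrizable cluster algebras from surfaces with an involution, and computes some of these variables from the ordinary characters of modules restricted to one half of the quiver. Bazier-Matte, Chan and Wright \cite{BCW} match symmetric modules with curves on non-orientable surfaces, which index the variables of the \emph{quasi-cluster algebras} of Dupont and Palesi \cite{DP}. Both dictionaries rest on the combinatorics of gentle algebras. They lead to two general questions: is there a character defined by the geometry of a symmetric module and its form, and which ring does it categorify?

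\vspace{0.4cm}

In this paper we construct such a character. If $N$ is a symmetric module, then $U\mapsto U^\perp$ is an involution on the set of its submodules. The fixed points form the \emph{Lagrangian quiver Grassmannians} $\LGr_e(N)$. The monomial which a Lagrangian submodule contributes to $X_N$ is $\varrho$-invariant. We apply the specialization $\pi$ which identifies $x_{\varrho(i)}$ with $x_i$, take the square root of this monomial, and weight it by $\chi(\LGr_e(N))$. The sum is the \emph{Lagrangian character} $X^\perp_N$ (Definition \ref{def:character}). Our first main result says that it behaves like a cluster character. Here $\nabla L$ denotes the twisted dual of $L$.

\begin{teo*}[\ref{thm:mutation}]
Let $(Q,W)$ be a symmetric quiver with potential, and let $N$ be a symmetric module.
\begin{itemize}
\item[(i)] For every module $L$ we have $X^\perp_{(L\oplus\nabla L)\perp N}=\pi(X_L)\,X^\perp_N$, up to a monomial in the coefficients.
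\item[(ii)] If $W$ is non-degenerate, mutation at a pair of distinct non-adjacent vertices $k,\varrho(k)$ preserves symmetric quivers with potential, symmetric modules and their coefficient-free Lagrangian characters.
\end{itemize}
\end{teo*}

The involution $\varrho$ acts on the upper cluster algebra $\UU(Q)$ with principal coefficients. Let $\UU(Q)_\varrho$ be the coordinate ring of its fixed locus, with the coefficients of the fixed vertices set to $1$. We say that $Q$ is \emph{polarized} if it consists of a subquiver $Q^+$, the fixed vertices and the subquiver $\varrho(Q^+)$, and all remaining arrows go forward from one of these parts to a later one. Every acyclic symmetric quiver is polarized. Our second main result identifies the ring which these quivers categorify, with no restriction on the representation type.

\begin{teo*}[\ref{thm:basis}]
Let $(Q,W)$ be polarized. Assume that $Q^+$ has a reddening sequence and that the restriction of $W$ to $Q^+$ is non-degenerate. Then $\pi$ identifies $\UU(Q)_\varrho$ with the span of the Lagrangian characters of the orthogonal modules, and the generic Lagrangian characters form a basis of this ring. The same holds for symplectic modules.
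\end{teo*}

The rings $\UU(Q)_\varrho$ have exchange matrices which need not be skew-symmetric, or even sign-skew-symmetric. They include a family of skew-symmetrizable cluster algebras, such as that of type $G_2$ (Corollary \ref{cor:symmetrizable}). Our third main result shows that they include the quasi-cluster algebras.

\begin{teo*}[\ref{thm:surfaces}]
Let $T$ be a triangulation of an unpunctured non-orientable marked surface, and let $A$ be the symmetric gentle algebra of its orientation cover.
\begin{itemize}
\item[(i)] Every non-initial quasi-cluster variable is the Lagrangian character of an indecomposable orthogonal $A$-module.
\item[(ii)] For a suitable $T$, the quasi-cluster algebra with principal coefficients in $T$ is $\UU(Q)_\varrho$. The generic Lagrangian characters form a basis of it, which contains all quasi-cluster variables.
\end{itemize}
\end{teo*}

Two limits of these results should be pointed out. We do not know whether the second theorem holds without the polarization. Also, the first theorem applies to the symmetric algebras of \cite{Cil}, but there $X^\perp$ is a function on the fixed locus of a reflection, and it differs from the map considered in that paper.

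\vspace{0.4cm}

Some of our ingredients have appeared elsewhere. Wilson \cite{Wi1} used quivers with an arrow-reversing involution and their double mutations to relate non-orientable surfaces to Laurent phenomenon algebras, and he gave combinatorial expansions of quasi-cluster variables in \cite{Wi2}. Isotropic subobjects and the reduction $K^\perp/K$ underlie the work of Enomoto \cite{En} and Young \cite{Yo} on Hall modules, and the symplectic degenerate flag varieties of \cite{FFL} are examples of Lagrangian quiver Grassmannians. Our proof of mutation invariance follows the method of Derksen, Weyman and Zelevinsky \cite{DWZ1,DWZ2}. Proposition \ref{prop:subtraction} is in the spirit of the multiplication formulas of \cite{CK,KPQ}, and the comparison of extreme terms in Lemma \ref{lem:support} comes from Qin \cite{Qin}. For expansion formulas and characters in the skew-symmetrizable setting which do not involve a duality, see \cite{BKKKY,De,Fei,GLS,LM}.

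\vspace{0.4cm}

There are three sections. In Section \ref{s1} we define the Lagrangian character and prove Theorem \ref{thm:mutation}. In Section \ref{s2} we express Lagrangian characters through ordinary ones, and deduce Theorem \ref{thm:basis}. Section \ref{s3} treats non-orientable surfaces and contains the proof of Theorem \ref{thm:surfaces}.

\section{Lagrangian characters of symmetric modules}\label{s1}

We work over $\CC$, and $\chi$ is the Euler characteristic with compact support. Quivers are finite and have no loops. Except for premutations, they have no $2$-cycles. Paths are composed like maps, and $[a]_+=\max(a,0)$.

\subsection{Quivers with potential and cluster characters}

We recall what we need from \cite{DWZ1,DWZ2}. Let $(Q,W)$ be a quiver with potential, and let $B=(b_{ij})$, where $b_{ij}=\#\{j\to i\}-\#\{i\to j\}$. By a \emph{module} we mean a finite-dimensional module $M$ over the completed Jacobian algebra, together with a \emph{decoration} $v\in\NN^{Q_0}$. We write $m=\bdim M$.

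For a vertex $k$, put $M_\inn=\bigoplus_{t(a)=k}M_{s(a)}$ and $M_\out=\bigoplus_{s(b)=k}M_{t(b)}$. For $e\in\ZZ^{Q_0}$, the corresponding sums of coordinates are denoted by $e_{\inn(k)}$ and $e_{\out(k)}$. The arrows at $k$ and the derivatives $\partial_{ba}W$ give maps
\[
M_\inn\xrightarrow{\ \alpha_k\ }M_k\xrightarrow{\ \beta_k\ }M_\out\xrightarrow{\ \gamma_k\ }M_\inn,\qquad \alpha_k\gamma_k=0,\quad\gamma_k\beta_k=0.
\]

\begin{definition}[Cluster character]
The $\mathbf g$-vector $g=g(M)$ has coordinates $g_k=v_k-m_k+m_{\out(k)}-\rk\gamma_k$. Put $n(M,e)=g+Be$, so that
\begin{equation}\label{eq:exponent}
n_k(M,e)=v_k-m_k+e_{\inn(k)}+(m-e)_{\out(k)}-\rk\gamma_k .
\end{equation}
With $\hy_j=y_j\prod_ix_i^{b_{ij}}$, the \emph{cluster character} of $M$ is
\[
X_M=\sum_e\chi(\Gr_e(M))\,y^ex^{n(M,e)}=x^gF_M(\hy).
\]
\end{definition}

The \emph{premutation} at $k$ replaces the arrows $a$ ending at $k$ and $b$ starting at $k$ by reversed arrows $\bar a,\bar b$, and adds composite arrows $[ba]$. Its potential is $[W]+\sum[ba]\bar a\bar b$. The premutation $\widetilde M$ of $M$ agrees with $M$ away from $k$, and $[ba]$ acts on it as $ba$. The maps $M_\out\xrightarrow{\tilde\alpha}\widetilde M_k\xrightarrow{\tilde\beta}M_\inn$ are determined up to isomorphism by
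\begin{equation}\label{eq:premutation}
\tilde\beta\tilde\alpha=-\gamma_k,\quad\ker\tilde\alpha=\im\beta_k,\quad\im\tilde\beta=\ker\alpha_k,\quad
\dim\frac{\ker\tilde\beta}{\ker\tilde\beta\cap\im\tilde\alpha}=v_k .
\end{equation}
The new decoration at $k$ is the multiplicity of the simple module $S_k$ as a summand of $M$.

The \emph{mutation} $\mu_k$ is obtained by splitting off the trivial part of the premutated potential. Once a splitting is fixed, it is a bijection on isomorphism classes of modules, and it preserves direct sums \cite[Section 10]{DWZ1}. The potential is \emph{non-degenerate} if no sequence of mutations produces a $2$-cycle. In that case, with $h=\dim\ker\beta_k$, the $\mathbf g$-vector of $\mu_kM$ is given by \cite[Lemma 5.2]{DWZ2}:
\begin{equation}\label{eq:grule}
\tilde g_k=-g_k,\qquad\tilde g_j=g_j+[b_{jk}]_+(g_k+h)-[-b_{jk}]_+h\quad(j\neq k).
\end{equation}

The following computation is implicit in the proof of that lemma.

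\begin{lemma}\label{lem:onevertex}
Let $U_\inn\subset M_\inn$ and $U_\out\subset M_\out$ be subspaces, and let $e\in\ZZ^{Q_0}$ satisfy $e_k=0$, $e_{\inn(k)}=\dim U_\inn$ and $e_{\out(k)}=\dim U_\out$. Put $n=n(M,e)$ and
\[
r=\dim\alpha_k(U_\inn),\quad s=\dim\beta_k^{-1}(U_\out),\quad
\tilde r=\dim\tilde\alpha(U_\out),\quad\tilde s=\dim\tilde\beta^{-1}(U_\inn).
\]
Then $\tilde s-\tilde r=s-r+n_k$. If $W$ is non-degenerate and $\tilde x$ is the mutated cluster, then at $y=1$
\begin{equation}\label{eq:onevertex}
x^{n}\,\hy_k^{\,r}(1+\hy_k)^{s-r}=\tilde x^{\,n(\mu_kM,e)}\,\hy_k^{-\tilde r}(1+\hy_k^{-1})^{\tilde s-\tilde r}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:premutation}, $\dim\ker\tilde\beta=v_k+\dim(\ker\gamma_k/\im\beta_k)=g_k+h$, and
\[
\tilde r=e_{\out(k)}-(s-h),\qquad\tilde s=g_k+h+e_{\inn(k)}-r .
\]
This gives the first claim. On the right of \eqref{eq:onevertex}, the variable $\tilde x_k=x_k^{-1}(1+\hy_k)\prod_jx_j^{[-b_{jk}]_+}$ has exponent $-n_k$. So this side is $x_k^{n_k}(1+\hy_k)^{s-r}$ times a monomial in the other variables. By \eqref{eq:grule} and the rule of matrix mutation, the exponent of $x_j$ in this monomial is
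\[
n_j+[b_{jk}]_+\big(g_k+h+e_{\inn(k)}-\tilde s\big)-[-b_{jk}]_+\big(h+e_{\out(k)}+n_k-\tilde s\big).
\]
Both brackets equal $r$, so the exponent is $n_j+b_{jk}r$, as on the left.
\end{proof}

Let $\UU(Q)$ be the upper cluster algebra with principal coefficients, taken over $\ZZ[y^{\pm1}]$. It consists of the functions which are Laurent in the initial cluster and in the adjacent ones \cite[Corollary 1.9]{BFZ}.

\begin{remark}\label{rem:upper}
We have $X_M\in\UU(Q)$ for every potential. Indeed, fix the components $U_j$, $j\ne k$, of a submodule. The sum over $U_k$ gives $x_k^{n_k}(1+\hy_k)^{s-r}$ times a monomial in the other variables. Since $\gamma_k(U_\out)\subset U_\inn$, we have $\tilde s\geq\tilde r$, and hence $s-r\geq-n_k$.
\end{remark}

\subsection{Symmetric quivers with potential}

\begin{definition}[Symmetric quiver with potential]
A \emph{duality} on $Q$ is a continuous linear anti-involution $*$ of the completed path algebra which permutes the vertex idempotents and preserves the span of the arrows. We denote by $\varrho$ the induced involution of $Q_0$. We call $(Q,W)$ \emph{symmetric} if $W^*$ is cyclically equivalent to $W$.
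\end{definition}

After a linear change of arrows, we can and do assume that $*$ permutes the arrows up to sign. The convention of \cite{DW,BCI,Cil} is $a^*=-\varrho(a)$. We allow other signs because they are created by mutation. Note that $b_{\varrho(i)\varrho(j)}=-b_{ij}$.

\begin{definition}[Twisted dual and symmetric modules]
The \emph{twisted dual} $\nabla M$ is the linear dual of $M$, with $(pf)(u)=f(p^*u)$ and decoration $\varrho v$. A \emph{symmetric module of sign $\varepsilon=\pm1$} is a module $N$ with a non-degenerate bilinear form such that
\[
\langle u,w\rangle=\varepsilon\langle w,u\rangle,\qquad\langle pu,w\rangle=\langle u,p^*w\rangle\quad\text{for all paths }p.
\]
Its decoration is required to be $\varrho$-invariant, and even at the fixed vertices. It is \emph{orthogonal} if $\varepsilon=1$ and \emph{symplectic} if $\varepsilon=-1$.
\end{definition}

We write $f^\dagger$ for the adjoint of a linear map with respect to the form. The \emph{hyperbolic module} $H(L)=L\oplus\nabla L$ carries a natural form of either sign.

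For any potential $W$, the twisted dual of a module $L$ is a module for $W^*$, and $\gamma_i(\nabla L)$ is the transpose of $\gamma_{\varrho(i)}(L)$. A submodule $U\subset L$ has an annihilator $U^\perp\subset\nabla L$, of dimension vector $\varrho(\bdim L-\bdim U)$. By \eqref{eq:exponent},
\begin{equation}\label{eq:dual}
n_i(\nabla L,\bdim U^\perp)=n_{\varrho(i)}(L,\bdim U).
\end{equation}

Write $Q_0=I\sqcup J\sqcup\varrho(I)$, where $J$ is the set of fixed vertices. We let $\varrho$ act on Laurent polynomials by $x_i\mapsto x_{\varrho(i)}$ and $y_i\mapsto y_{\varrho(i)}^{-1}$. It sends $\hy_i$ to $\hy_{\varrho(i)}^{-1}$, so it preserves $\UU(Q)$. By \eqref{eq:dual},
\begin{equation}\label{eq:rhoX}
\varrho(X_L)=y^{-\bdim\nabla L}X_{\nabla L}.
\end{equation}
Let $\pi$ be the specialization $x_{\varrho(i)}=x_i$, $y_{\varrho(i)}=y_i^{-1}$ for $i\in I$, and $y_k=1$ for $k\in J$.

\begin{definition}[Lagrangian character]\label{def:character}
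For a symmetric module $N$, the \emph{Lagrangian quiver Grassmannian} $\LGr_e(N)$ is the projective variety of submodules $U$ of dimension vector $e$ with $U=U^\perp$. The \emph{Lagrangian character} of $N$ is
\[
X^\perp_N=\sum_e\chi(\LGr_e(N))\prod_{i\in I}y_i^{e_i}x_i^{n_i(N,e)}\prod_{k\in J}x_k^{n_k(N,e)/2}.
\]
\end{definition}

If $\LGr_e(N)\neq\emptyset$, then $n(N,e)$ is $\varrho$-invariant by \eqref{eq:dual}. So the monomial in $x$ above is the square root of $\pi(x^{n(N,e)})$. If some $N_k$ with $k\in J$ has odd dimension, then $X_N^\perp=0$.

\begin{example}\label{ex:graph}
Let $G$ be a simple graph with vertex set $I$. Let $Q$ have arrows $i\to\varrho(j)$ and $j\to\varrho(i)$ for every edge $\{i,j\}$. A symmetric module consists of spaces $V_i$ and of a bilinear form on $V_i\times V_j$ for every edge. If all $V_i$ are lines and all forms are non-zero, Lagrangian submodules correspond to independent sets $Z$ of $G$, and
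\[
X^\perp_N=\frac1{\prod_ix_i}\sum_Z\ \prod_{i\in Z}\Big(y_i\prod_{j\sim i}x_j\Big).
\]
\end{example}

\subsection{Multiplicativity and mutation invariance}

For a symmetric module $N$, let $t(N)$ be the trace of the linear involution $\dagger$ of $\End(N)$.

\begin{theorem}\label{thm:mutation}
Let $(Q,W)$ be symmetric, and let $N$ be a symmetric module.
\begin{itemize}
\item[(i)] For every module $L$,
\[
X^\perp_{H(L)\perp N}=\Big(\prod_{i\in I}y_i^{\dim L_{\varrho(i)}}\Big)\,\pi(X_L)\,X^\perp_N .
\]
\item[(ii)] Let $W$ be non-degenerate, and let $k$ and $k'=\varrho(k)$ be distinct and non-adjacent. Then $\mu=\mu_{k'}\mu_k$ can be realized so that $\mu(Q,W)$ is symmetric, with the same $\varrho$, and so that $\mu$ commutes with $\nabla$. The module $\mu N$ is symmetric of the same sign as $N$, we have $t(\mu N)=t(N)$, and at $y=1$
\[
X^\perp_{\mu N}(\pi(\tilde x))=X^\perp_N(x),
\]
where $\tilde x$ is the mutated cluster.
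\end{itemize}
\end{theorem}

\begin{proof}
(i) The group $\CC^*$ acts on $L\oplus\nabla L\oplus N$ by isometric automorphisms, with weights $1,-1,0$. The fixed Lagrangian submodules are the $U\oplus U^\perp\oplus U_0$, with $U\subset L$ a submodule and $U_0\subset N$ Lagrangian. Passing to fixed points preserves $\chi$. Since \eqref{eq:exponent} is additive, the formula follows from \eqref{eq:dual}.

(ii) \emph{The potential.} Choose the arrows at $k'$ to be the duals of those at $k$. Premutate at both vertices, and call the result $(\widetilde Q,\widetilde W)$. The trivial part of the first premutation has no arrow at $k'$, so the reduced part of $(\widetilde Q,\widetilde W)$ is $\mu(Q,W)$. Put $[ba]^*=[a^*b^*]$ and $(\bar a)^*=\overline{a^*}$. This duality exchanges the new terms of the potential at $k$ with those at $k'$. Hence $\widetilde W$ is symmetric.

We now carry out the splitting of \cite[Theorem 4.6]{DWZ1} equivariantly. The cyclic derivatives of the quadratic part $\widetilde W_2$ span a $*$-stable sub-bimodule $A_{\rm triv}$ of the arrow span. By averaging a projection, choose a $*$-stable complement $A_{\rm red}$. Let $d\geq3$ be the lowest degree in which the potential has terms involving $A_{\rm triv}$, and let $Y$ be the sum of these terms. It is $*$-invariant up to cyclic equivalence.

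In a suitable basis of $A_{\rm triv}$ we have $\widetilde W_2=\sum a_jb_j$. So there is a bimodule map $D$ from $A_{\rm triv}$ to the paths of length $d-1$ such that, as a derivation, $D$ sends $\widetilde W_2$ to $Y$ up to cyclic equivalence. The average of $D$ and $*D*$ has the same property, so we may assume that $D$ commutes with $*$. The automorphism which fixes $A_{\rm red}$ and sends $a\in A_{\rm triv}$ to $a-D(a)$ commutes with $*$. It removes $Y$ and changes nothing else in degrees at most $d$. In the limit we obtain a splitting which commutes with $*$. Thus $\mu(Q,W)$ is symmetric, and its Jacobian algebra is $*$-isomorphic to that of $(\widetilde Q,\widetilde W)$.

\emph{The module.} The conditions \eqref{eq:premutation} at $k$ for a module $M$ are the transposes of the conditions at $k'$ for $\nabla M$. Hence $\mu$ commutes with $\nabla$. For the same reason, after choosing $\widetilde N_k$ we can take $\widetilde N_{k'}$ to be its linear dual, and let $\overline{a^*}$ act as the adjoint of $\bar a$. This makes $\widetilde N$, and so $\mu N$, symmetric of the same sign as $N$.

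\emph{The trace.} Let $N^\circ=\bigoplus_{j\neq k,k'}N_j$. The paths with both ends outside $\{k,k'\}$ span an algebra $\Gamma$ of operators on $N^\circ$. Since $\tilde\beta\tilde\alpha=-\gamma_k$, this algebra is the same for $N$ and for $\widetilde N$. Restrict endomorphisms of $N$ to $N^\circ$. The kernel is the sum of a part supported at $k$ and a part supported at $k'$. They are exchanged by $\dagger$, so they contribute $0$ to the trace. The image consists of the $\Gamma$-linear maps $f$ which preserve $\ker\alpha$ and $\im\beta$ at $k$ and at $k'$. Indeed, given such an $f$, we define $f_k$ on $\im\alpha_k$ by $f_k\alpha_k=\alpha_kf$, and on a complement by lifting $f\beta_k$ through $\beta_k$. By \eqref{eq:premutation}, the image is the same for $\widetilde N$. Hence $t(\mu N)=t(N)$.

\emph{The character.} Let $Z$ be the variety of $\Gamma$-stable Lagrangian subspaces $U^\circ\subset N^\circ$. The Lagrangian submodules of $N$ which extend $U^\circ$ are given by the subspaces
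\[
\alpha_k(U^\circ_\inn)\subset U_k\subset\beta_k^{-1}(U^\circ_\out),
\]
with $U_{k'}$ the annihilator of $U_k$. The conditions at $k'$ follow from these by adjunction. The same description holds for $\widetilde N$, with the same $Z$. So the two characters are the integrals over $Z$, with respect to $\chi$, of the contributions $C$ and $\widetilde C$ of the fibres. It suffices to show that $C=\widetilde C$.

Let $e=\bdim U^\circ$, and let $r,s$ be as in Lemma \ref{lem:onevertex}. The corresponding numbers at $k'$ are $r'=m_k-s$ and $s'=m_k-r$. Increasing $\dim U_k$ by one multiplies the monomial in Definition \ref{def:character} by $\pi(\hy_k)=\pi(\hy_{k'})^{-1}$. Therefore
\[
C^2=\pi\Big(x^{n(N,e)}\,\hy_k^{\,r}(1+\hy_k)^{s-r}\,\hy_{k'}^{\,r'}(1+\hy_{k'})^{s'-r'}\Big),
\]
and similarly for $\widetilde C$. Mutation at one of $k,k'$ does not change the variable $\hy$, or the numbers $g$ and $h$, at the other. Applying \eqref{eq:onevertex} twice gives $C^2=\widetilde C^2$. Both $C$ and $\widetilde C$ are positive at positive real points, so they are equal.
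\end{proof}

\section{Generic bases of fixed loci}\label{s2}

In this section we determine the span of the Lagrangian characters of a polarized quiver.

\subsection{Generic bases of upper cluster algebras}

The \emph{$E$-invariant} of a module is $E(M)=\dim\End(M)+g(M)\cdot\bdim M$. It is non-negative, invariant under mutation and under linear duality, and zero on the modules of cluster monomials \cite[Sections 7 and 8]{DWZ2}.

Assume that $Q$ has a reddening sequence and that $W$ is non-degenerate. Then the Jacobian algebra is finite-dimensional. Its strongly reduced components, that is, the components of the varieties of decorated modules on which the generic codimension of an orbit equals the generic value of $E$, are parametrized bijectively by their $\mathbf g$-vectors $g\in\ZZ^{Q_0}$ \cite{Pl,CLS}. Let $M_g$ be a general point of the component of $g$, and put $d(g)=\bdim M_g$. We use the following facts.
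\begin{itemize}
\item[(G1)] The characters $X_{M_g}$ form a $\ZZ[y^{\pm1}]$-basis of $\UU(Q)$ \cite{Qin}.
\item[(G2)] If $E(M)=0$, then $M\cong M_{g(M)}$ \cite{Pl,CLS}.
\item[(G3)] The map $g\mapsto g+Bd(g)$ is injective. Indeed, $g+Bd(g)$ is the $\mathbf g$-vector of the linear dual of $M_g$, and linear duality preserves strongly reduced components.
\end{itemize}

\begin{lemma}\label{lem:support}
Let $f=x^gP(\hy)\in\UU(Q)$, where $P$ is a polynomial whose exponents are at most $u\in\NN^{Q_0}$ in every coordinate. Then
\[
f=\sum_{w\geq0}c_w\,y^wX_{M_{g+Bw}},
\]
where $c_0=P(0)$, and $w+d(g+Bw)\leq u$ whenever $c_w\neq0$.
\end{lemma}

\begin{proof}
Grade $\UU(Q)$ by $\ZZ^{Q_0}$, so that $x^g$ has degree $g$ and the $\hy_i$ have degree $0$. By (G1),
\[
P(\hy)=\sum_{w\in\ZZ^{Q_0}}c_w\,\hy^wF_{M_{g+Bw}}(\hy),
\]
a finite sum. The exponents of the summand $w$ lie between $w$ and $w+d(g+Bw)$, and both bounds occur with coefficient $c_w$. A minimal $w$ with $c_w\neq0$ is therefore an exponent of $P$. This gives $w\geq0$ and $c_0=P(0)$. By (G3), the vector $w+d(g+Bw)$ determines $g+Bw$, and hence $w$. So the maximal ones among these vectors are also exponents of $P$.
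\end{proof}

\subsection{Polarized symmetric quivers}

\begin{definition}[Polarized quiver]
A symmetric $(Q,W)$ is \emph{polarized} if $I$ is chosen so that every arrow has both ends in $I$, or has both ends in $\varrho(I)$, or is of one of the types
\[
I\to J,\qquad J\to\varrho(I),\qquad I\to\varrho(I).
\]
Arrows of these three types are called \emph{connecting}. We denote by $(Q^+,W^+)$ the restriction of $(Q,W)$ to $I$.
\end{definition}

\begin{remark}
An acyclic symmetric quiver is polarized. Take a real function $f$ on $Q_0$ which increases strictly along the arrows. Then $f-f\varrho$ has the same property, and for general $f$ it vanishes only on $J$. Let $I$ be the set where it is negative.
\end{remark}

No cycle passes through a connecting arrow. So, if we let the connecting arrows act by zero on a module $M$, we get a module $M^0$ with $n(M^0,e)=n(M,e)$. A symmetric module $N$ is given by a module $V$ for $(Q^+,W^+)$, by spaces $N_k$ with a form for $k\in J$, and by connecting maps $N(a)$, subject only to $N(a^*)=N(a)^\dagger$.

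For $k\in J$ put $x_k'=X_{S_k}$. If $\dim N_k=2w_k$, Theorem \ref{thm:mutation}(i) gives
\begin{equation}\label{eq:N0}
X^\perp_{N^0}=\pi\Big(X_V\prod_{k\in J}x_k^{v_k/2}(x_k')^{w_k}\Big),\qquad\pi(x_k')=\frac2{x_k}\prod_{t(a)=k}x_{s(a)} .
\end{equation}

We now compare $N$ with $N^0$. Let $\Phi$ be the space of families of linear maps $\varphi_a:N_{t(a)}\to N_{s(a)}$, indexed by the connecting arrows, such that $\varphi_b=\pm\varphi_a^\dagger$ whenever $a^*=\pm b$. Put
\[
\lambda(\varphi)=\sum_a\tr(\varphi_aN(a)).
\]
Let $K_\varphi$ be the submodule of $N^0$ generated by the images of the $\varphi_a$. It is supported on $I\sqcup J$. If it is isotropic, then $N_\varphi=K_\varphi^\perp/K_\varphi$ is a symmetric module with zero connecting maps. We give it the decoration of $N$.

\begin{proposition}\label{prop:subtraction}
Let $\Phi_1\subset\Phi$ be the set where $\lambda(\varphi)=1$ and $K_\varphi$ is isotropic. Then
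\[
X^\perp_N=X^\perp_{N^0}-\int_{\Phi_1}\Big(\prod_{i\in I}y_i^{\dim(K_\varphi)_i}\Big)\,x^{\delta(\varphi)}\,X^\perp_{N_\varphi}\,d\chi ,
\]
where the vectors $\delta(\varphi)\in\ZZ^{I\sqcup J}$ have non-negative coordinates.
\end{proposition}

The integrand is constructible, so the integral is a finite $\ZZ$-linear combination of its values.

\begin{proof}
Let $U$ be a Lagrangian submodule of $N^0$. It is stable under all $N(a)$ if and only if $\lambda$ vanishes on all families $\varphi$, symmetric or not, with $\im\varphi_a\subset U_{s(a)}$ and $\varphi_a(U_{t(a)})=0$. Taking adjoints preserves this space of families and the function $\lambda$, so it is enough to test those in $\Phi$. For these, the conditions on the images imply the others. Hence they form the linear space
\[
\Phi(U)=\{\varphi\in\Phi\mid K_\varphi\subset U\}.
\]
The set $\{\varphi\in\Phi(U)\mid\lambda(\varphi)=1\}$ is empty if $U$ is a submodule of $N$. Otherwise it is an affine space, of Euler characteristic $1$.

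It follows that $X^\perp_{N^0}-X^\perp_N$ is the integral of the monomial of $U$ over the pairs $(U,\varphi)$ with $K_\varphi\subset U$ and $\lambda(\varphi)=1$. Fix $\varphi$, and write $K=K_\varphi$ and $\kappa=\bdim K$. If $K$ is not isotropic, there is no such $U$. If it is, the $U$ correspond to the Lagrangian submodules $U/K$ of $N_\varphi$. By \eqref{eq:exponent}, the difference $\Delta_i=n_i(N,e)-n_i(N_\varphi,e-\kappa)$ does not depend on $e$:
\[
\Delta_i=-\kappa_i-\kappa_{\varrho(i)}+\kappa_{\inn(i)}+c_i-\big(\rk\gamma_i(N)-\rk\gamma_i(N_\varphi)\big),\qquad c_i=\sum_{s(a)=i}\kappa_{\varrho(t(a))}.
\]
This proves the formula, with $\delta_i=\Delta_i$ on $I$ and $\delta_k=\Delta_k/2$ on $J$.

It remains to check the signs. For a connecting arrow $a$, the image of $\varphi_a^\dagger$ lies in $K_{\varrho(t(a))}$. Hence $\sum_{s(a)=i}\rk\varphi_a\leq c_i$. For $k\in J$, the space $K_k$ is spanned by the images of the $\varphi_a$, and $\kappa_{\inn(k)}=c_k$. So $\delta_k=c_k-\kappa_k\geq0$.

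For $i\in I$ we have $\kappa_{\varrho(i)}=0$ and $K_i=\alpha_i(K_\inn)+\sum_{s(a)=i}\im\varphi_a$. Therefore
\[
-\kappa_i+\kappa_{\inn(i)}+c_i\geq\dim(K_\inn\cap\ker\alpha_i).
\]
The restriction of $N_\varphi$ to $I$ is the quotient of $V$ by the restriction of $K$. So the rank of $\gamma_i$ drops by $\dim(K_\inn\cap\im\gamma_i)$. Since $\im\gamma_i\subset\ker\alpha_i$, we get $\delta_i\geq0$.
\end{proof}

\begin{example}
Let $Q$ be $1\to2\to\varrho(1)$, with $2$ fixed. Let $N$ be the symplectic module given by an injection $\CC\to\CC^2$. There is a projective line of Lagrangian submodules with $U_1=0$, and a single one with $U_1\neq0$. The set $\Phi_1$ is an affine line, on which $N_\varphi=0$. The proposition reads
\[
\frac2{x_2}+y_1=\frac{1+y_1x_2}{x_1}\cdot\frac{2x_1}{x_2}-y_1 .
\]
\end{example}

\subsection{The basis theorem}

From now on $(Q,W)$ is polarized, $Q^+$ has a reddening sequence, $W^+$ is non-degenerate, and the sign $\varepsilon$ is fixed. Put $\Lambda=\ZZ[y_i^{\pm1}\mid i\in I]$ and
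\[
\UU(Q)_\varrho=\UU(Q)\big/\big(f-\varrho(f),\ y_k-1\ \big|\ f\in\UU(Q),\ k\in J\big).
\]
We write $V_g$, for $g\in\ZZ^I$, for the generic modules of $(Q^+,W^+)$.

\begin{definition}[Generic Lagrangian character]
For $(g,h)\in\ZZ^I\times\ZZ^J$, consider the symmetric modules which restrict to $V_g$ on $I$, and have dimension $2[-h_k]_+$ and decoration $2[h_k]_+$ at $k\in J$. They form an irreducible family, on which $X^\perp$ is constructible. We denote its generic value by $X^\perp_{g,h}$.
\end{definition}

\begin{theorem}\label{thm:basis}
Let $\RR=\pi(\UU(Q))$.
\begin{itemize}
\item[(i)] The map $\pi$ induces an isomorphism $\UU(Q)_\varrho\cong\RR$.
\item[(ii)] Every Lagrangian character belongs to $\RR$.
\item[(iii)] The elements $X^\perp_{g,h}$, for $(g,h)\in\ZZ^I\times\ZZ^J$, form a $\Lambda$-basis of $\RR$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\iota$ be the substitution $y_i\mapsto y_i\prod_{j\notin I}x_j^{b_{ji}}$ for $i\in I$. Its exponents are non-negative, because no arrow enters $I$. It sends the character of a module of $Q^+$ to the character of the same module over $Q$. Call \emph{standard product of size $\ell$} an expression
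\[
x^a\,\iota(f)\prod_{k\in J}(x_k')^{w_k},\qquad a\in\NN^{Q_0},\ w\in\NN^J,
\]
where $f=x^gP(\hy)\in\UU(Q^+)$ has exponents bounded by $u$ as in Lemma \ref{lem:support}, and $\sum u_i+\sum w_k=\ell$. It lies in $\UU(Q)$ by Lemma \ref{lem:support} and Remark \ref{rem:upper}. Among the standard products are
\[
Y_{g,h}=X_{V_g}\prod_{k\in J}x_k^{[h_k]_+}(x_k')^{[-h_k]_+},\quad\text{of size }\dim V_g+\sum_k[-h_k]_+ .
\]
Let $\RR_\ell\subset\UU(Q)_\varrho$ be the $\Lambda$-span of the $Y_{g,h}$ of size at most $\ell$.

\emph{Step 1: the standard products span $\UU(Q)_\varrho$.} The quiver $Q$ is an iterated triangular extension of quivers with reddening sequences, so it has one \cite{BM}. Choose any non-degenerate potential on $Q$, symmetric or not, and let $M$ be a generic module for it. The modules $M$ and $M^0$ have the same $\mathbf g$-vector and dimension vector. By Lemma \ref{lem:support}, $X_M-X_{M^0}$ is a combination of generic characters of smaller dimension. By (G1) and induction, the $X_{M^0}$ span $\UU(Q)$.

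Now $X_{M^0}$ is the product of the characters of the restrictions of $M$ to $I$, to $J$ and to $\varrho(I)$. The second factor is a monomial in the $x_k$ and $x_k'$. By \eqref{eq:rhoX}, the third factor equals, in $\UU(Q)_\varrho$, a unit of $\Lambda$ times the character of a module supported on $I$, for some potential. By Remark \ref{rem:upper} applied to $Q^+$, the class of $X_{M^0}$ is a multiple of a standard product.

\emph{Step 2: a standard product of size $\ell$ lies in $\RR_\ell$.} We use induction on $\ell$. Since $x_{\varrho(i)}=x_i$ in $\UU(Q)_\varrho$, we may assume that $a$ is supported on $I\sqcup J$. We absorb the variables $x_i$, $i\in I$, into $f$. If $a_k>0$ and $w_k>0$ for some $k\in J$, the relation $x_kx_k'=2\prod_{t(b)=k}x_{s(b)}$ lowers the size. Otherwise we expand $f$ by Lemma \ref{lem:support}. The term with index $0$ gives a multiple of some $Y_{g,h}$ of size at most $\ell$. The other terms give $\Lambda$-multiples of standard products of smaller size, because $\iota$ introduces no denominators.

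\emph{Step 3: the $\pi(Y_{g,h})$ are linearly independent over $\Lambda$.} Each of them is a polynomial in the $y_i$, $i\in I$. By \eqref{eq:N0}, its value at $y=0$ is a power of $2$ times the monomial
\[
x^gx^h\prod_{k\in J}\prod_{t(b)=k}x_{s(b)}^{[-h_k]_+}.
\]
This monomial determines $h$, and then $g$. In a non-trivial linear relation, consider the lexicographically smallest monomial in $y$ which occurs in the coefficients. It would give a linear relation among distinct monomials in $x$, which is impossible.

These three steps prove (i), and show that the $\pi(Y_{g,h})$ form a basis of $\RR$. We identify $\UU(Q)_\varrho$ with $\RR$.

\emph{Step 4: Lagrangian characters.} Let $N$ be a symmetric module with $X^\perp_N\neq0$, and put $\ell=\frac12\dim N$. By \eqref{eq:N0}, $X^\perp_{N^0}$ is the image of a standard product of size $\ell$. For $\varphi\in\Phi_1$ we have $K_\varphi\neq0$ and $\delta(\varphi)\geq0$. So $x^{\delta(\varphi)}X^\perp_{N_\varphi}$ is the image of a standard product of size less than $\ell$. By Proposition \ref{prop:subtraction} and Step 2,
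\[
X^\perp_N\in X^\perp_{N^0}+\RR_{\ell-1}\subset\RR .
\]
This proves (ii). It also gives $X^\perp_{g,h}\in\pi(Y_{g,h})+\RR_{\ell-1}$, where $\ell$ is the size of $Y_{g,h}$. The change from $\pi(Y_{g,h})$ to $X^\perp_{g,h}$ is thus unitriangular with respect to the size, which proves (iii).
\end{proof}

We next give a way of recognizing elements of this basis. For a symmetric module $N$ with restriction $V$ to $I$, consider
\[
\partial:\ \End(N^0)\longrightarrow\mathfrak F=\bigoplus_{a\text{ connecting}}\Hom(N_{s(a)},N_{t(a)}),\qquad(\partial f)_a=fN(a)-N(a)f .
\]
Its kernel is $\End(N)$. It intertwines the involution $f\mapsto-f^\dagger$ with the involution $\theta$ of $\mathfrak F$ given by $(\theta\xi)_a=(\xi_{a^*})^\dagger$, where $\xi_{-b}=-\xi_b$. The fixed space $\mathfrak F^\theta$ is the space of symmetric connecting maps.

\begin{proposition}\label{prop:rigid}
Let $N$ be a symmetric module with $X^\perp_N\neq0$. Assume that $E(N)=0$, or that $E(N)=1$ and $\theta$ acts by $-1$ on $\coker\partial$. Then $X^\perp_N$ is one of the $X^\perp_{g,h}$.
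\end{proposition}

\begin{proof}
We have $\dim\End(N)=\dim\End(N^0)-\dim\mathfrak F+\dim\coker\partial$. The connecting arrows contribute $\dim\mathfrak F$ to $g(N)\cdot\bdim N$. Hence
\[
E(N)=2E(V)+\sum_{k\in J}v_k\dim N_k+\dim\coker\partial .
\]
The first two terms are even and non-negative, so they vanish. By (G2), $V\cong V_g$ for some $g$, and $N$ belongs to the family of some pair $(g,h)$. In both cases $\coker\partial$ has no $\theta$-invariant vectors. So $\partial$ maps the anti-self-adjoint endomorphisms of $N^0$ onto $\mathfrak F^\theta$. Thus the orbit of $N$ under the isometric automorphisms of $N^0$ is open in $\mathfrak F^\theta$, and $X^\perp_N$ is the generic value.
\end{proof}

Some skew-symmetrizable cluster algebras, wild ones among them, are obtained as rings $\RR$.

\begin{corollary}\label{cor:symmetrizable}
Let $C=(c_{ij})$ be a skew-symmetrizable matrix such that $0\leq-c_{ij}\leq c_{ji}$ and $c_{ij}\equiv c_{ji}\pmod 2$ for all $i<j$. Then the cluster algebra of $C$ with principal coefficients, taken over $\Lambda$, is the span of the Lagrangian characters of an acyclic symmetric quiver. The generic ones form a basis of it.
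\end{corollary}

\begin{proof}
For $i<j$ put $s_{ij}=(c_{ji}+c_{ij})/2$. Let $Q^+$ have $(c_{ji}-c_{ij})/2$ arrows $i\to j$, and add $s_{ij}$ arrows $i\to\varrho(j)$ together with their duals. By \cite[Theorems 1.18 and 1.20]{BFZ}, $\RR$ is generated by the $x_j$ and the $\pi(X_{S_j})$, and the cluster algebra of $C$ is generated by the $x_j$ and their first mutations $z_j$. Directly from the definitions,
\[
\pi(X_{S_j})=z_j\prod_{i<j}x_i^{s_{ij}}.
\]
So it suffices to show that $z_j\in\RR$. The products of $z_j$ with $x_j$ and with $\prod_{i<j}x_i^{s_{ij}}$ lie in $\RR$. If $s_{ij}>0$, there is an arrow $i\to j$ in the acyclic quiver $Q$, and therefore $x_i$ and $x_j$ generate the unit ideal \cite[Section 5]{Mu1}. Hence $z_j\in\RR$.
\end{proof}

We do not claim that this basis contains all the cluster variables of $C$.

\section{Cluster algebras from non-orientable surfaces}\label{s3}

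In this section, $\mathbf S$ is a compact connected non-orientable surface with non-empty boundary. It has finitely many marked points, all on the boundary and at least one on each boundary component.

\subsection{Quasi-cluster algebras and orientation covers}

Arcs and triangulations are defined as for orientable surfaces. A \emph{quasi-arc} is an arc or a one-sided simple closed curve. An arc which lies in two distinct triangles can be flipped, and any two triangulations are connected by such flips \cite{Ha}.

Dupont and Palesi \cite{DP} attach a \emph{quasi-cluster variable} $x_\gamma$ to each quasi-arc, and these variables generate the \emph{quasi-cluster algebra}. We set the variables of the boundary segments to $1$. The $x_\gamma$ are then determined from the variables of one triangulation by two rules.
\begin{itemize}
\item Every flip satisfies the Ptolemy relation.
\item A one-sided curve $d$ is the core of a M\"obius band bounded by an arc or boundary segment $e$ with one marked point. If $c$ is the unique arc inside this band, then $x_cx_d=x_e$.
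\end{itemize}

Let $\bar{\mathbf S}\to\mathbf S$ be the orientation cover, with deck transformation $\varrho$. A triangulation $T$ lifts to a triangulation $\bar T$, with quiver $Q=Q(\bar T)$. The map $\varrho$ acts freely on vertices, arrows and triangles, and it reverses the arrows.

\begin{definition}[Symmetric algebra of a triangulation]
Put $a^*=-\varrho(a)$. Let $W$ be the sum of the terms $\omega+\omega^*$, where $\omega$ runs over the $3$-cycles of one lift of each internal triangle of $T$. The Jacobian algebra of $(Q,W)$ is the gentle algebra $A(\bar T)$ of \cite{ABCP}, now equipped with a duality.
\end{definition}

Up to signs of arrows, $W$ is the potential of Labardini-Fragoso \cite{LF}. It is non-degenerate, and its mutations correspond to flips.

\subsection{Orthogonal modules corresponding to quasi-arcs}

\begin{theorem}\label{thm:surfaces}
\begin{itemize}
\item[(i)] Let $T$ be any triangulation, and let $\gamma\notin T$ be a quasi-arc. There is an indecomposable orthogonal $A(\bar T)$-module $N_\gamma$ such that $X^\perp_{N_\gamma}=x_\gamma$ at $y=1$. It is hyperbolic if $\gamma$ is an arc. It is indecomposable as an ordinary module if $\gamma$ is one-sided.
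\item[(ii)] There is a triangulation $T$ for which $(Q,W)$ satisfies the hypotheses of Theorem \ref{thm:basis}. For such a $T$, the $\Lambda$-algebra generated by the $x_i$ and the $X^\perp_{N_\gamma}$ equals $\RR\cong\UU(Q)_\varrho$, and all these generators belong to the basis $\{X^\perp_{g}\}$.
\end{itemize}
\end{theorem}

We call the algebra in (ii) the \emph{quasi-cluster algebra with principal coefficients in $T$}. By (i), setting $y=1$ maps it onto the quasi-cluster algebra.

\begin{example}
For the zigzag triangulation of the M\"obius band with three marked points, $Q$ is the quiver of Example \ref{ex:graph} with $G$ a triangle. The module considered there corresponds to the core curve, and its character is
\[
\frac{1+y_1x_2x_3+y_2x_1x_3+y_3x_1x_2}{x_1x_2x_3}.
\]
This module has $18$ submodules, of which $4$ are Lagrangian.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
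(i) The two lifts of a flippable arc do not lie in a common triangle. So a flip of $T$ corresponds to a mutation $\mu_{k'}\mu_k$ as in Theorem \ref{thm:mutation}, and $\pi$ sends its exchange relations to the Ptolemy relation. Hence, at $y=1$, we have $x_\gamma=\pi(x_{\bar\gamma})$ for every arc $\gamma$ with lift $\bar\gamma$. By \cite{DWZ2}, the cluster variable $x_{\bar\gamma}$ is $X_L$ for an indecomposable module $L$. By Theorem \ref{thm:mutation}(i), we can take $N_\gamma=H(L)$.

Now let $\gamma=d$ be one-sided, and let $c,e$ be as above. Choose flips from $T$ to a triangulation $T'$ which contains the triangle with sides $c,c,e$. Let $\mu$ be the corresponding composite of symmetric mutations. Then $\mu(Q,W)$ is symmetric, and right-equivalent to the quiver with potential of $\bar T'$. We can name the lifts of $c$ and $e$ so that the arrows at $c$ and $c'$ form two cycles
\[
c\to c'\to e\to c,\qquad c\to c'\to e'\to c .
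\]
In the potential, the cubic term through $c,c',e$ contains a linear combination $a$ of the two arrows $c\to c'$. By symmetry, the term through $c,c',e'$ contains $\pm a^*$. The elements $a$ and $a^*$ are linearly independent, since this property holds for the potential of $\bar T'$ and is preserved by right-equivalence. If $e$ is a boundary segment, then $T'=T$, the vertices $e,e'$ are absent, and we let $a$ be one of the two arrows.

Let $R$ be the module with $R_c=R_{c'}=\CC$, zero at all other vertices, on which $a$ and $a^*$ act by $1$. A non-degenerate compatible form on $R$ satisfies $\langle au,u\rangle=\langle u,au\rangle$ for $u\in R_c$. So $R$ is orthogonal and not symplectic. Its only Lagrangian submodule is $R_{c'}$. We have $\rk\gamma_c=0$ and $\rk\gamma_e=1$, so \eqref{eq:exponent} gives $n_c=-1$ and $n_e=1$. Thus, at $y=1$,
\[
X^\perp_R=x_e/x_c=x_d .
\]
Moreover $\End(R)=\CC$, $g_c=1$ and $g_{c'}=-1$. Hence $E(R)=1$ and $t(R)=1$.

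Put $N_d=\mu^{-1}R$. It is indecomposable, and its decoration is zero because $E(N_d)\neq0$. Since $\mu$ commutes with $\nabla$, there is an isomorphism $N_d\cong\nabla N_d$, that is, a non-degenerate compatible bilinear form. As $\End(N_d)$ is local, the symmetric or the skew-symmetric part of this form is non-degenerate. So $N_d$ is a symmetric module. By Theorem \ref{thm:mutation}(ii), it has the sign of $R$, and its character at $y=1$ is $x_d$. We also get $E(N_d)=1$ and $t(N_d)=1$.

(ii) If $\mathbf S$ is the M\"obius band with one marked point, then $Q$ is acyclic. In the other cases we use the fact that $\mathbf S$ is obtained from a connected orientable surface by attaching one band. Slide the ends of the cocore of this band along the boundary. We get a simple path $\eta$ from a marked point $p$ to an interior point of a boundary segment $\sigma$, such that $\mathbf S\setminus\eta$ is connected and orientable. The two arcs which follow $\eta$ from $p$ and then turn to the ends of $\sigma$ bound a triangle $\Delta$ together with $\sigma$. Complete them to a triangulation $T$.

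The orientation cover is trivial over $\mathbf S\setminus\eta$. Let $I$ be the set of lifts of the arcs of $T$ to one of its two sheets. A triangle other than $\Delta$ only gives arrows inside $I$ and inside $\varrho(I)$. The triangle $\Delta$ gives a single pair of dual arrows. Either both go from $I$ to $\varrho(I)$, or both go in the other direction. After exchanging the sheets if necessary, $Q$ is polarized. The quiver $Q$ has a reddening sequence, since $\bar{\mathbf S}$ has boundary \cite{Mi}. Hence its full subquiver $Q^+$ has one \cite{Mu3}. The potential $W^+$ is the restriction of a non-degenerate potential, so it is non-degenerate \cite{LF}. Thus Theorem \ref{thm:basis} applies.

The connected surface $\bar{\mathbf S}$ has at least two marked points. So its cluster algebra is locally acyclic and equals $\UU(Q)$ \cite{Mu1,Mu2}. Therefore $\RR$ is generated by the $x_i$ and by the $X^\perp_{N_\gamma}$ with $\gamma$ an arc. It contains the characters of the one-sided curves by Theorem \ref{thm:basis}(ii).

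It remains to see that the generators are basis elements. This is clear for the $x_i$. The two lifts of an arc $\gamma$ are compatible, so $N_\gamma$ is the module of a cluster monomial. Then $E(N_\gamma)=0$, and Proposition \ref{prop:rigid} applies. For a one-sided curve $d$, take traces of the involutions in the exact sequence
\[
0\to\End(N_d)\to\End(N_d^0)\xrightarrow{\ \partial\ }\mathfrak F\to\coker\partial\to0 .
\]
The trace on the first term is $-t(N_d)=-1$. On the second and the third it is $0$, because $\varrho$ acts freely on vertices and on arrows. So $\theta$ has trace $-1$ on $\coker\partial$. This space has dimension $E(N_d)=1$, by the formula in the proof of Proposition \ref{prop:rigid}. Hence that proposition applies again.
\end{proof}

\end{document}
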